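\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nil}{\mathsf{Nil}}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\Sm}{\mathsf{Smith}}
\newcommand{\Hig}{\mathsf{Hig}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\Con}{\operatorname{Con}}

\title[Nilpotent centrality without algebraic coherence]{Central extensions relative to $n$-nilpotent objects without algebraic coherence}
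\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an exact Mal'tsev category with coequalizers (for instance, any semi-abelian category), or a congruence modular variety. We prove that an extension is central relative to the $n$-nilpotent objects, in the sense of Janelidze and Kelly, if and only if $n$ explicit iterated Smith commutators vanish. None of them can be omitted. Gran, Gray and Volpe showed that the first one suffices in an algebraically coherent semi-abelian category. We determine exactly when this happens: it does for all $n$ if and only if it does for $n=2$, if and only if $[\theta,[\nabla,\nabla]]\leq[[\theta,\nabla],\nabla]$ for all congruences $\theta$. This inequality holds in every semi-abelian category which is peri-abelian, action accessible or algebraically cartesian closed, and it fails for skew braces. We also characterize the central extensions relative to the $n$-solvable objects, and relative to any outer commutator word. Here a ternary commutator appears, and we show that the nilpotent words are the only ones for which the congruence lattice and its binary commutator always determine centrality.
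\end{abstract}

\maketitle

\section{Introduction}

Janelidze and Kelly \cite{JK94} used categorical Galois theory to attach a notion of central extension to every Birkhoff subcategory $\X$ of an exact Mal'tsev category, or of a congruence modular variety, $\C$. The definition refers only to pullbacks and to the reflection onto $\X$, so that for each $\X$ one has the problem of translating it into a condition that can be checked. For the subcategory of abelian objects the answer requires no further assumption on $\C$: an extension $f\colon A\to B$ is central if and only if its kernel pair $\Eq(f)$ centralizes the largest congruence $\nabla_A$ \cite{JK00,Gran04}.

Much less was known for the subcategories $\Nil_n(\C)$ and $\Sol_n(\C)$ of $n$-nilpotent and $n$-solvable objects. Everaert and Gran \cite{EG} treated both in the case of groups, where the question is closely related to the work of Hall \cite{Hall} and Turner-Smith \cite{TS} on marginal subgroups. Recently Gran, Gray and Volpe \cite[Theorem~5.2]{GGV} proved that, if $\C$ is semi-abelian and algebraically coherent, then an extension $f\colon A\to B$ with kernel $K$ is $\Nil_n(\C)$-central if and only if
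\begin{equation}\label{eq:GGV}
  [\dots[[K,\underbrace{A],A],\dots,A}_{n}]\;=\;0 .
\end{equation}
They also have a result for arbitrary semi-abelian categories \cite[Theorem~6.3]{GGV}, but it concerns a subcategory which is in general smaller than $\Nil_n(\C)$, the one defined by the $(n+1)$-ary Higgins commutator.

In this paper we solve the problem for $\Nil_n(\C)$ in any exact Mal'tsev category with coequalizers and in any congruence modular variety. Thus algebraic coherence, protomodularity and the zero object are all dispensed with. Write $\gamma(\alpha)=[\alpha,\nabla_A]$ for the Smith commutator of a congruence $\alpha$ with $\nabla_A$. We show that $f$ is $\Nil_n(\C)$-central if and only if
\begin{equation}\label{eq:intro-main}
  \gamma^{\,n-1-i}\bigl([\Eq(f),\gamma^i(\nabla_A)]\bigr)\;=\;\Delta_A
  \qquad\text{for } i=0,\dots,n-1
\end{equation}
(Theorem~\ref{thm:main}). The condition with $i=0$ is \eqref{eq:GGV}. None of the $n$ conditions follows from the others (Proposition~\ref{prop:independent}). In particular, for every $n\geq2$, the theorem of \cite{GGV} becomes false if algebraic coherence is simply deleted from it.

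The main ingredient is a ``Leibniz rule'' for congruences on the object $\Eq(f)$ (Lemma~\ref{lem:leibniz}). Its proof uses only the modular law and the basic properties of the commutator. It takes the place of the Three Subobjects Lemma, of the \emph{Smith is Huq} condition and of the distributivity of the Huq commutator, on which the proof in \cite{GGV} rests.

In Section~\ref{sec:single} we find the exact range of validity of the simpler description \eqref{eq:GGV}. It is valid in $\C$ for all $n$ as soon as it is valid for $n=2$, and this is the case if and only if
\begin{equation}\tag{G}\label{eq:G}
  [\theta,[\nabla_A,\nabla_A]]\;\leq\;[[\theta,\nabla_A],\nabla_A]
\end{equation}
for every congruence $\theta$ on every object $A$ (Theorem~\ref{thm:single}). We verify \eqref{eq:G} in semi-abelian categories which are peri-abelian, or algebraically cartesian closed, or action accessible, and also for $m$-Lie algebras, which are not algebraically coherent when $m\geq3$. The theorem of \cite{GGV} therefore holds unchanged in all of these. Among the varieties of non-associative algebras over an infinite field, on the other hand, it characterizes the algebraically coherent ones.

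The last section treats the subcategory defined by an arbitrary outer commutator word, and so covers the solvable and the polynilpotent objects (Theorem~\ref{thm:words}). The characterization now involves a ternary commutator. Under algebraic coherence this term is redundant, and the formulas known for groups remain true (Corollary~\ref{cor:coherent}). In general, binary commutators of congruences on $A$ suffice for the nilpotent words and for no others (Theorem~\ref{thm:dichotomy}).

\section{Preliminaries}

\subsection{Congruences and the Smith commutator}

Throughout, $\C$ is either an exact Mal'tsev category with coequalizers or a congruence modular variety. An \emph{extension} is a regular epimorphism, and a \emph{congruence} is an internal equivalence relation. The congruences on an object $A$ form a modular lattice $\Con(A)$, with least element $\Delta=\Delta_A$ and greatest element $\nabla=\nabla_A$.

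For a morphism $g\colon A\to A'$, the inverse image map $g^{-1}\colon\Con(A')\to\Con(A)$ has a left adjoint $g_*$. It sends a congruence with projections $a_1,a_2$ to the kernel pair of the coequalizer of $ga_1$ and $ga_2$. Thus $g_*$ preserves joins, $(hg)_*=h_*g_*$, and $g_*\alpha=\Delta$ if and only if $\alpha\leq\Eq(g)$. If $g$ is an extension, then
\[
  g_*g^{-1}\beta=\beta,\qquad g^{-1}g_*\alpha=\alpha\vee\Eq(g),\qquad g_*\nabla=\nabla .
\]
If $g$ is the pullback of a morphism $f$ along an extension $e$, and $q$ is the other projection of the pullback, then
\begin{equation}\label{eq:pb}
  q_*\Eq(g)=\Eq(f),
\end{equation}
because the induced morphism $\Eq(g)\to\Eq(f)$ is a pullback of $e$.

We write $[\alpha,\beta]$ for the commutator of two congruences, introduced by Smith \cite{Smith} and extended to our two settings by Pedicchio \cite{Ped95} and by Hagemann and Herrmann \cite{HH}. We put
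\[
  \gamma(\alpha)=[\alpha,\nabla],\qquad \alpha^{(0)}=\alpha,\qquad \alpha^{(m+1)}=[\alpha^{(m)},\alpha^{(m)}],
\]
and denote by $\gamma^n$ the $n$-th iterate of $\gamma$, with $\gamma^0$ the identity. A congruence $\alpha$ is \emph{solvable} if $\alpha^{(m)}=\Delta$ for some $m$, and an object $A$ is solvable if $\nabla_A$ is. The following properties will be used:
\begin{itemize}
\item[(C1)] $[\alpha,\beta]=[\beta,\alpha]\leq\alpha\wedge\beta$;
\item[(C2)] $[\alpha,\beta\vee\beta']=[\alpha,\beta]\vee[\alpha,\beta']$, so that the commutator is monotone;
\item[(C3)] $g_*[\alpha,\beta]=[g_*\alpha,g_*\beta]$ for every extension $g$;
\item[(C4)] a solvable congruence permutes with every congruence.
\end{itemize}
For varieties see \cite[Chapters~4 and~6]{FM}. For exact Mal'tsev categories, where any two congruences permute, see \cite{Ped95,Ped96} or the summary in \cite[Section~1]{DG}.

A congruence $\theta$ on $A$, regarded as an object of $\C$, will be denoted by $A(\theta)$. It comes with projections $p_1,p_2\colon A(\theta)\to A$ and a diagonal $\delta\colon A\to A(\theta)$. We put $\kappa=\Eq(p_1)$, so that $p_{2*}\kappa=\theta$ by \eqref{eq:pb}, and we define a monotone map
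\[
  \tau=\tau_\theta\colon\Con(A(\theta))\longrightarrow\Con(A),
  \qquad \tau(\rho)=p_{2*}(\rho\wedge\kappa).
\]
Since $p_1$ and $p_2$ are jointly monomorphic,
\begin{equation}\label{eq:tau-zero}
  \tau(\rho)=\Delta\quad\Longleftrightarrow\quad\rho\wedge\kappa=\Delta .
\end{equation}
The next lemma is well known; part (a) is essentially the construction of the commutator in \cite{HH,Ped95}.

\begin{lemma}\label{lem:tau}
Let $\alpha,\theta\in\Con(A)$. Then:
\begin{itemize}
\item[(a)] $[\alpha,\theta]=\tau_\theta(\delta_*\alpha)$;
\item[(b)] $g_*[\alpha,\theta]\leq[g_*\alpha,g_*\theta]$ for every morphism $g\colon A\to A'$.
\end{itemize}
\end{lemma}

\begin{proof}
Any $g\colon A\to A'$ induces a morphism $\bar g\colon A(\theta)\to A'(g_*\theta)$ commuting with the projections and the diagonals. Using primes for the data attached to $g_*\theta$, we have $\bar g_*\delta_*\alpha=\delta'_*g_*\alpha$ and $\bar g_*\kappa\leq\kappa'$. Hence
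\begin{equation}\label{eq:functorial}
  g_*\tau_\theta(\delta_*\alpha)\;\leq\;\tau_{g_*\theta}(\delta'_*g_*\alpha),
\end{equation}
and (b) follows from (a).

For varieties, (a) is \cite[Theorem~4.9]{FM}. In the Mal'tsev case, (C3) and (C1) give $[\alpha,\theta]=p_{2*}[\delta_*\alpha,\kappa]\leq\tau_\theta(\delta_*\alpha)$. For the other inequality let $g$ be the quotient by $[\alpha,\theta]$. Then $g_*\alpha$ and $g_*\theta$ have a centralizing double relation. As a congruence on $A'(g_*\theta)$, this relation contains $\delta'_*g_*\alpha$ and has trivial meet with $\kappa'$. So the right-hand side of \eqref{eq:functorial} is $\Delta$, and $\tau_\theta(\delta_*\alpha)\leq\Eq(g)=[\alpha,\theta]$.
\end{proof}

\begin{definition}
The \emph{ternary commutator} of $\alpha,\beta,\theta\in\Con(A)$ is
\[
  [\alpha,\beta,\theta]\;=\;\tau_\theta\bigl([\delta_*\alpha,\delta_*\beta]\bigr).
\]
\end{definition}

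By (C1) and Lemma~\ref{lem:tau}(a),
\begin{equation}\label{eq:ternary-small}
  [\alpha,\beta,\theta]\;\leq\;[\alpha,\theta].
\end{equation}

\begin{remark}
In a Mal'tsev variety this is the ternary commutator of Bulatov \cite{Bulatov}. Indeed, applying the construction of Lemma~\ref{lem:tau}(a) twice produces the $8$-ary relation $\Delta(\theta,\alpha,\beta)$ by means of which Opr\v{s}al describes that commutator \cite[Theorem~1.2]{Oprsal}. Our proofs do not use this identification.
\end{remark}

\subsection{Commutators in semi-abelian categories}\label{ssec:semiabelian}

A semi-abelian category \cite{JMT,BB} is an exact Mal'tsev category with coequalizers. In such a category, normalization identifies $\Con(A)$ with the lattice of normal subobjects of $A$. If $\alpha$ corresponds to $K$, then $g_*\alpha$ corresponds to the normal closure of $g(K)$, which is $g(K)$ itself when $g$ is an extension. We write $[K,L]_{\Sm}$ for the normal subobject corresponding to the commutator of the congruences with normalizations $K$ and $L$.

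For subobjects $K,L,M$ of $A$, the \emph{Higgins commutator} $[K,L]_{\Hig}$ is the image in $A$ of $K\diamond L=\Ker(K+L\to K\times L)$. Likewise $[K,L,M]_{\Hig}$ is the image of $K\diamond L\diamond M$, the intersection of the kernels of the three morphisms out of $K+L+M$ which kill one summand. The \emph{Huq commutator} $[K,L]$ is the normal closure of $[K,L]_{\Hig}$. It is the least normal subobject modulo which $K$ and $L$ \emph{cooperate}, in the sense that their inclusions extend to a morphism on $K\times L$.

We take the following facts from \cite{MM,HVdL}; see also \cite[Section~1]{GrayVdL}. A subobject $T$ which is \emph{central}, meaning that $[T,A]=0$, is normal. Higgins commutators are monotone, and $[K,[L,M]_{\Hig}]_{\Hig}\leq[K,L,M]_{\Hig}$. If $K$ and $L$ are normal, then
\[
  [K,A]_{\Hig}=[K,A]=[K,A]_{\Sm},
  \qquad
  [K,L]_{\Sm}=[K,L]_{\Hig}\vee[K,L,A]_{\Hig}.
\]
So we may write $\gamma(K)=[K,A]$ without ambiguity, and we have
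\begin{equation}\label{eq:smith-higgins}
  [K,[A,A]]_{\Sm}\;\leq\;[K,A,A]_{\Hig}.
\end{equation}

Of algebraic coherence we need only three consequences. The first is the \emph{Smith is Huq} condition (SH), that $[K,L]_{\Sm}=[K,L]$ for normal $K$ and $L$. The second is the Three Subobjects Lemma
\[
  [[L,M],K]\;\leq\;[[L,K],M]\vee[L,[M,K]]
\]
for normal $K$, $L$, $M$. Both are proved in \cite{CGVdL}. The third is that the Huq commutator distributes over binary joins of arbitrary subobjects \cite[Proposition~2.7]{GGV}.

\subsection{Linear algebras}\label{ssec:linear}

Most of our examples are \emph{linear algebras}: vector spaces with a family of multilinear operations of positive arity. Those of a given signature form a semi-abelian variety, whose normal subobjects are the ideals. For ideals $I$ and $J$, the ideal $[I,J]_{\Sm}$ is generated by the values $\omega(a_1,\dots,a_m)$ of the multilinear operations with $a_r\in I$ and $a_s\in J$ for some $r\neq s$.

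To see this, recall that the two congruences centralize each other if and only if $x-y+z$ is a homomorphism on the algebra of triples with $x-y\in I$ and $z-y\in J$. This says that
\[
  \omega(\mathbf y+\mathbf i+\mathbf j)-\omega(\mathbf y+\mathbf i)-\omega(\mathbf y+\mathbf j)+\omega(\mathbf y)=0
\]
for all $\omega$ and all $\mathbf y\in A^m$, $\mathbf i\in I^m$, $\mathbf j\in J^m$. The left-hand side is a sum of values of the stated kind. Each such value occurs on its own when $\mathbf i$ is supported at $r$ and $\mathbf j$ at $s$.

\section{Relative central extensions and liftings of congruences}

Let $\X$ be a Birkhoff subcategory of $\C$, that is, a full reflective subcategory closed under subobjects and regular quotients. Its \emph{radical} $V$ assigns to an object $A$ the kernel pair $V(A)$ of the unit at $A$. It satisfies $g_*V(A)\leq V(A')$ for all $g\colon A\to A'$, with equality when $g$ is an extension. Conversely, any $V$ with this property is the radical of the Birkhoff subcategory $\{A\mid V(A)=\Delta\}$.

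The assignment $A\mapsto\nabla_A$ is a radical. If $V$ and $W$ are radicals, then so is $A\mapsto[V(A),W(A)]$, by (C3) and Lemma~\ref{lem:tau}(b).

\begin{definition}
The subcategories $\Nil_n(\C)$ of \emph{$n$-nilpotent} objects and $\Sol_n(\C)$ of \emph{$n$-solvable} objects are the Birkhoff subcategories with radicals $\gamma^n(\nabla_A)$ and $\nabla_A^{(n)}$, respectively.
\end{definition}

This is the usual notion of nilpotency \cite{FM,BergerBourn}. By Section~\ref{ssec:semiabelian}, in a semi-abelian category it agrees with the one defined through Huq commutators in \cite{GGV}.

\begin{definition}[\cite{JK94}]
An extension $f\colon A\to B$ is \emph{$\X$-trivial} if
\[
\begin{tikzcd}[column sep=large]
A \arrow[r] \arrow[d,"f"'] & A/V(A) \arrow[d]\\
B \arrow[r] & B/V(B)
\end{tikzcd}
\]
is a pullback. It is \emph{$\X$-central} if its pullback along some extension is $\X$-trivial, and \emph{$\X$-normal} if its pullback along itself is $\X$-trivial.
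\end{definition}

To decide normality one has to understand the congruence $V(A(\theta))$, where $\theta=\Eq(f)$. It is a congruence of the following kind.

\begin{definition}
Let $\alpha,\theta\in\Con(A)$. A \emph{lifting} of $\alpha$ to $A(\theta)$ is a congruence $\rho$ on $A(\theta)$ such that $\delta_*\alpha\leq\rho$ and $p_{1*}\rho=\alpha=p_{2*}\rho$.
\end{definition}

The least lifting of $\alpha$ is $\delta_*\alpha$ and the greatest is $p_1^{-1}\alpha\wedge p_2^{-1}\alpha$. For every radical $V$, the congruence $V(A(\theta))$ is a lifting of $V(A)$, since $p_1$ and $p_2$ are extensions. All our characterizations are derived from the following lemma.

\begin{lemma}[Leibniz rule]\label{lem:leibniz}
Let $\rho$ and $\sigma$ be liftings of $\alpha$ and $\beta$ to $A(\theta)$. Then:
\begin{itemize}
\item[(a)] $\rho=\delta_*\alpha\vee(\rho\wedge\kappa)$, and $[\alpha,\theta]\leq\tau(\rho)\leq\alpha\wedge\theta$;
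\item[(b)] $\tau(\rho\vee\sigma)=\tau(\rho)\vee\tau(\sigma)$;
\item[(c)] $[\rho,\sigma]$ is a lifting of $[\alpha,\beta]$, and
\[
  \tau([\rho,\sigma])\;=\;[\tau(\rho),\beta]\vee[\alpha,\tau(\sigma)]\vee[\alpha,\beta,\theta];
\]
\item[(d)] $\gamma(\rho)$ is a lifting of $\gamma(\alpha)$, and $\tau(\gamma(\rho))=\gamma(\tau(\rho))\vee[\alpha,\theta]$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\rho_0=\rho\wedge\kappa$ and $\sigma_0=\sigma\wedge\kappa$.

(a) We have $\rho\leq p_1^{-1}\alpha=p_1^{-1}p_{1*}\delta_*\alpha=\delta_*\alpha\vee\kappa$. As $\delta_*\alpha\leq\rho$, the modular law gives $\rho=\rho\wedge(\delta_*\alpha\vee\kappa)=\delta_*\alpha\vee\rho_0$. By Lemma~\ref{lem:tau}(a),
\[
  [\alpha,\theta]=\tau(\delta_*\alpha)\leq\tau(\rho)\leq p_{2*}\rho\wedge p_{2*}\kappa=\alpha\wedge\theta .
\]

(b) By (a), $\rho\vee\sigma=\delta_*(\alpha\vee\beta)\vee\rho_0\vee\sigma_0$, and the modular law gives
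\[
  (\rho\vee\sigma)\wedge\kappa=\bigl(\delta_*(\alpha\vee\beta)\wedge\kappa\bigr)\vee\rho_0\vee\sigma_0 .
\]
Applying $p_{2*}$ we get $\tau(\rho\vee\sigma)=[\alpha\vee\beta,\theta]\vee\tau(\rho)\vee\tau(\sigma)$. The first term is redundant by (C2) and (a).

(c) By Lemma~\ref{lem:tau}(b) we have $\delta_*[\alpha,\beta]\leq[\delta_*\alpha,\delta_*\beta]\leq[\rho,\sigma]$, and $p_{i*}[\rho,\sigma]=[\alpha,\beta]$ by (C3). So $[\rho,\sigma]$ is a lifting. By (a) and (C2),
\[
  [\rho,\sigma]=[\rho_0,\sigma]\vee[\rho,\sigma_0]\vee[\delta_*\alpha,\delta_*\beta].
\]
The first two terms lie below $\kappa$ by (C1), so the modular law gives
\[
  [\rho,\sigma]\wedge\kappa=[\rho_0,\sigma]\vee[\rho,\sigma_0]\vee\bigl([\delta_*\alpha,\delta_*\beta]\wedge\kappa\bigr).
\]
Now apply $p_{2*}$ and use (C3).

(d) Take $\beta=\nabla_A$ and $\sigma=\nabla_{A(\theta)}$ in (c). Then $\tau(\sigma)=\theta$, and the ternary term is redundant by \eqref{eq:ternary-small}.
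\end{proof}

\begin{remark}
Suppose that $\theta\leq\alpha\wedge\beta$ and that $\rho$, $\sigma$ are the greatest liftings. Then (c) reduces to $\tau([\rho,\sigma])=[\theta,\alpha\vee\beta]$. This is the commutator found by Duvieusart and Gran \cite{DG} for central extensions of pairs of equivalence relations. It is the freedom to use other liftings that allows the rule to be iterated.
\end{remark}

For a radical $V$ and $\theta\in\Con(A)$ we put
\[
  \partial V(\theta)\;=\;\tau_\theta\bigl(V(A(\theta))\bigr).
\]
In the Mal'tsev case the next criterion follows from the equivalence of centrality and normality proved in \cite{JK94}. We give a proof that also covers modular varieties.

\begin{proposition}\label{prop:criterion}
Let $\X$ be a Birkhoff subcategory of $\C$ with radical $V$. If $\C$ is not a Mal'tsev category, assume that the objects of $\X$ are solvable. For an extension $f\colon A\to B$ with $\theta=\Eq(f)$, the following are equivalent:
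\begin{itemize}
\item[(i)] $f$ is $\X$-central;
\item[(ii)] $f$ is $\X$-normal;
\item[(iii)] $\partial V(\theta)=\Delta$.
\end{itemize}
\end{proposition}

\begin{proof}
We first show that an extension $g\colon P\to E$ is trivial if and only if $V(P)\wedge\Eq(g)=\Delta$. The square defining triviality consists of $P$ and its quotients by $V(P)$, by $\Eq(g)$ and by their join. The comparison morphism to the pullback is a monomorphism exactly when $V(P)\wedge\Eq(g)=\Delta$, and it is a regular epimorphism when the two congruences permute \cite{CKP}. It remains to see that they permute if their meet is $\Delta$. In the Mal'tsev case this is automatic. Otherwise $\nabla_P^{(m)}\leq V(P)$ for some $m$, so that $\Eq(g)^{(m)}\leq V(P)\wedge\Eq(g)=\Delta$, and (C4) applies.

Taking $g=p_1$ and using \eqref{eq:tau-zero}, we obtain (ii)$\Leftrightarrow$(iii). The implication (ii)$\Rightarrow$(i) holds by definition.

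Assume (i). Let $g\colon P\to E$ be a trivial pullback of $f$ along an extension, and let $q\colon P\to A$ be the other projection. Put $\theta'=\Eq(g)$, and use primes for the data attached to $\theta'$. The induced morphism $h\colon P(\theta')\to A(\theta)$ is the pullback of $q$ along $p_1$. It is therefore an extension, and $h_*\kappa'=\kappa$ by \eqref{eq:pb}. The congruence $\nu=\Eq(h)$ is the greatest lifting of $\Eq(q)$, and $\rho=V(P(\theta'))$ is a lifting of $V(P)$. By Lemma~\ref{lem:leibniz}(a),
\[
  \tau'(\nu)\leq\Eq(q)\wedge\theta'=\Delta,\qquad \tau'(\rho)\leq V(P)\wedge\theta'=\Delta .
\]
Hence $(\rho\vee\nu)\wedge\kappa'=\Delta$, by Lemma~\ref{lem:leibniz}(b) and \eqref{eq:tau-zero}. Since $h_*\rho=V(A(\theta))$, the modular law gives
\[
  h^{-1}\bigl(V(A(\theta))\wedge\kappa\bigr)=(\rho\vee\nu)\wedge(\kappa'\vee\nu)=\bigl((\rho\vee\nu)\wedge\kappa'\bigr)\vee\nu=\nu .
\]
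Thus $V(A(\theta))\wedge\kappa=h_*\nu=\Delta$, which is (iii).
\end{proof}

\section{The characterization}

\begin{theorem}\label{thm:main}
Let $\C$ be an exact Mal'tsev category with coequalizers or a congruence modular variety, and let $n\geq1$. An extension $f\colon A\to B$ with kernel pair $\theta$ is $\Nil_n(\C)$-central if and only if
\begin{equation}\label{eq:main}
  \gamma^{\,n-1-i}\bigl([\theta,\gamma^i(\nabla_A)]\bigr)\;=\;\Delta_A
  \qquad\text{for } i=0,\dots,n-1 .
\end{equation}
In particular, in any semi-abelian category, an extension $f\colon A\to B$ with kernel $K$ is $\Nil_n(\C)$-central if and only if $\gamma^{\,n-1-i}([K,\gamma^i(A)]_{\Sm})=0$ for $i=0,\dots,n-1$.
\end{theorem}

\begin{proof}
For $m\geq0$ let $\rho_m=\gamma^m(\nabla_{A(\theta)})$, a lifting of $\gamma^m(\nabla_A)$, and put $\partial_m(\theta)=\tau(\rho_m)$. Then $\partial_0(\theta)=\theta$, and Lemma~\ref{lem:leibniz}(d) gives
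\[
  \partial_{m+1}(\theta)\;=\;\gamma(\partial_m(\theta))\vee[\theta,\gamma^m(\nabla_A)].
\]
In particular $\partial_1(\theta)=[\theta,\nabla_A]$. Since $\gamma$ preserves binary joins, induction yields
\begin{equation}\label{eq:partial-n}
  \partial_n(\theta)\;=\;\bigvee_{i=0}^{n-1}\gamma^{\,n-1-i}\bigl([\theta,\gamma^i(\nabla_A)]\bigr).
\end{equation}
Nilpotent objects are solvable, so Proposition~\ref{prop:criterion} shows that $f$ is central if and only if $\partial_n(\theta)=\Delta$.
\end{proof}

For $n=2$, in a semi-abelian category, the conditions read
\[
  [[K,A],A]=0\qquad\text{and}\qquad[K,[A,A]]_{\Sm}=0 .
\]

\begin{remark}
By (C3), the right-hand side of \eqref{eq:partial-n} is preserved by extensions. So $\partial_n(\theta)$ is the least congruence $\mu\leq\theta$ for which $A/\mu\to B$ is $\Nil_n(\C)$-central. In a semi-abelian variety, the Hopf formula \cite{EGVdL} for a free presentation $B=P/K$ therefore takes the explicit form
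\[
  H_2(B,\Nil_n(\C))\;\cong\;\frac{K\wedge\gamma^n(P)}{\bigvee_{i=0}^{n-1}\gamma^{\,n-1-i}([K,\gamma^i(P)]_{\Sm})}.
\]
\end{remark}

We now show that no condition can be dropped from the theorem, and that the Smith commutators cannot be replaced by Huq commutators.

\begin{proposition}\label{prop:independent}
Let $n\geq2$, and fix a field.
\begin{itemize}
\item[(a)] For each $i\in\{0,\dots,n-1\}$ there is an extension of non-associative algebras which satisfies all the conditions \eqref{eq:main} except the one with index $i$.
\item[(b)] There is an extension $A\to A/K$ of linear algebras which is not $\Nil_n$-central, although the iterated Huq commutators $\gamma^{\,n-1-i}([K,\gamma^i(A)])$ vanish for $i=0,\dots,n-1$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $A$ have the basis $u_0,\dots,u_i,k_0,\dots,k_{n-i}$, the non-zero products of basis vectors being
\[
  u_ru_0=u_{r+1}\ \ (0\leq r<i),\qquad k_0u_i=k_1,\qquad k_ru_0=k_{r+1}\ \ (1\leq r<n-i).
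\]
Let $K_r$ be the span of the $k_s$ with $s\geq r$, and let $K=K_0$. These are ideals, with $\gamma(K_r)=K_{r+1}$ and $KK=0$.

If $j\leq i$, then $u_i\in\gamma^j(A)$, so that $[K,\gamma^j(A)]_{\Sm}=K_1$. The commutator with index $j$ in \eqref{eq:main} is then $K_{n-j}$, which is zero for $j<i$ and non-zero for $j=i$. If $j>i$, then $\gamma^j(A)\leq K$, so that $[K,\gamma^j(A)]_{\Sm}=0$. Hence $A\to A/K$ is as required.

(b) Let $A$ have the basis $u_0,\dots,u_{n-1},k_0,k_1$, with a product and a trilinear operation $t$ whose non-zero values on basis vectors are
\[
  u_ru_0=u_{r+1}\ \ (0\leq r<n-1),\qquad t(k_0,u_{n-1},u_0)=k_1 .
\]
Let $K=\langle k_0,k_1\rangle$. Then $[K,A]=\langle k_1\rangle$ is central, which settles the indices $i<n-1$. Moreover $\gamma^{n-1}(A)=\langle u_{n-1},k_1\rangle$. Both operations vanish on $K+\gamma^{n-1}(A)$, so $[K,\gamma^{n-1}(A)]=0$. But $k_1\in[K,\gamma^{n-1}(A)]_{\Sm}$, so the extension is not central.
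\end{proof}

By Section~\ref{ssec:linear}, non-associative algebras satisfy (SH). Part (a) with $i\geq1$ thus shows that \eqref{eq:GGV} does not imply centrality even under (SH).

\begin{example}\label{ex:brace}
The category of skew braces is not algebraically coherent \cite{SV}, and Tsang \cite{Tsang} has shown that the second annihilator of a skew brace need not centralize its derived ideal. By Theorem~\ref{thm:main}, the latter phenomenon makes \eqref{eq:GGV} insufficient for centrality. Here is a small instance.

The operation $c\circ c'=c+c'+2cc'$ makes $\Z_4$ a brace. Let $\chi\colon(\Z_4,\circ)\to\Z_2$ be the homomorphism with kernel $\{0,1\}$. Let $A$ be the semidirect product brace with additive group $\Z_2\times\Z_2\times\Z_4$ and
\[
  (x,y,c)\circ(x',y',c')=\bigl(x+x',\;y+y'+\chi(c)x',\;c\circ c'\bigr).
\]
Let $K$ be the kernel of the projection $f\colon A\to\Z_4$. The ideal $Z=0\times\Z_2\times0$ is central, and $K/Z$ is an abelian direct factor of $A/Z$, so $[[K,A],A]=0$. For $e=(0,0,1)$, the element $e\circ e-2e=(0,0,2)$ lies in $[A,A]$, and it does not commute with $(1,0,0)\in K$ under $\circ$. Hence $f$ is not $\Nil_2$-central.
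\end{example}

\section{The reduction to a single commutator}\label{sec:single}

The condition with index $0$ in \eqref{eq:main} is $\gamma^n(\theta)=\Delta$. In this section we determine the categories in which it implies the others. For groups, the inequality \eqref{eq:G} expresses that the second centre centralizes the derived subgroup, the fact behind Gr\"un's lemma. Analogues of that lemma for other structures are studied in \cite{Tsang,Wires}.

\begin{theorem}\label{thm:single}
Let $\C$ be an exact Mal'tsev category with coequalizers or a congruence modular variety. The following are equivalent:
\begin{itemize}
\item[(i)] for every $n\geq1$, an extension $f$ is $\Nil_n(\C)$-central if and only if $\gamma^n(\Eq(f))=\Delta$;
\item[(ii)] every extension $f$ with $\gamma^2(\Eq(f))=\Delta$ is $\Nil_2(\C)$-central;
\item[(iii)] $\C$ satisfies \eqref{eq:G}, that is, $[\theta,\gamma(\nabla)]\leq\gamma^2(\theta)$ for every congruence $\theta$ on every object;
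\item[(iv)] $[\alpha,\gamma(\theta)]\leq\gamma([\alpha,\theta])\vee[\gamma(\alpha),\theta]$ for all congruences $\alpha$, $\theta$ on a common object.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (i) implies (ii).

(ii)$\Rightarrow$(iii). Let $\theta\in\Con(A)$, and let $q$ be the quotient of $A$ by $\gamma^2(\theta)$. By (C3), $\gamma^2(q_*\theta)=\Delta$, so the quotient by $q_*\theta$ is $\Nil_2(\C)$-central. Theorem~\ref{thm:main} gives $q_*[\theta,\gamma(\nabla)]=[q_*\theta,\gamma(\nabla)]=\Delta$, which is the required inequality.

(iii)$\Rightarrow$(iv). We use (iii) in the object $A(\theta)$, for the congruence $\rho=\delta_*\alpha$. Since $\tau(\rho)=[\alpha,\theta]$, two applications of Lemma~\ref{lem:leibniz}(d) give
\begin{align*}
  \tau(\gamma(\rho))&=\gamma([\alpha,\theta])\vee[\alpha,\theta]=[\alpha,\theta],\\
  \tau(\gamma^2(\rho))&=\gamma([\alpha,\theta])\vee[\gamma(\alpha),\theta].
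\end{align*}
By (C1), monotonicity and (iii),
\[
  [\rho,\gamma(\kappa)]\;\leq\;[\rho,\gamma(\nabla)]\wedge\kappa\;\leq\;\gamma^2(\rho)\wedge\kappa .
\]
Applying $p_{2*}$ we obtain $[\alpha,\gamma(\theta)]\leq\tau(\gamma^2(\rho))$, which is (iv).

(iv)$\Rightarrow$(i). Condition (iv) is the case of the Three Subobjects Lemma needed for the classical induction of \cite[Lemma~5.3]{GGV}. Namely, we claim that $[\alpha,\gamma^i(\nabla)]\leq\gamma^{i+1}(\alpha)$ for all $\alpha$ and all $i\geq0$. This is an equality for $i=0$. If it holds for $i$ and all $\alpha$, then
\[
  [\alpha,\gamma^{i+1}(\nabla)]\;\leq\;\gamma([\alpha,\gamma^i(\nabla)])\vee[\gamma(\alpha),\gamma^i(\nabla)]\;\leq\;\gamma^{i+2}(\alpha).
\]
Thus every commutator in \eqref{eq:main} lies below the first one, $\gamma^n(\theta)$, and Theorem~\ref{thm:main} gives (i).
\end{proof}

We now compare \eqref{eq:G} with some standard conditions on semi-abelian categories. Morphisms between split extensions with kernel $K$ are understood to be the identity on $K$. Such a split extension is \emph{faithful} if it receives at most one morphism from each split extension with kernel $K$. The category is \emph{action accessible} \cite{BJ} if every split extension has a morphism to a faithful one.

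\begin{theorem}\label{thm:sufficient}
Let $\C$ be a semi-abelian category with at least one of the following properties:
\begin{itemize}
\item[(a)] whenever $N$ is normal in an object $X$, so is $[N,N]_{\Hig}$;
\item[(b)] the Huq commutator distributes over binary joins of subobjects;
\item[(c)] $\C$ is action accessible.
\end{itemize}
Then $\C$ satisfies \eqref{eq:G}. Hence, for every $n\geq1$, an extension $f\colon A\to B$ with kernel $K$ is $\Nil_n(\C)$-central if and only if \eqref{eq:GGV} holds.
\end{theorem}

Property (a) is the condition (WNH) of Gray and Van der Linden, who show that it holds in every peri-abelian category \cite{GrayVdL}. Property (b) holds in every algebraically cartesian closed semi-abelian category \cite{Gray}, and in every algebraically coherent one.

\begin{proof}
By Theorems~\ref{thm:main} and~\ref{thm:single}, it suffices to take a normal subobject $K$ of an object $A$ such that $Z=[K,A]$ is central, and to prove that $[K,[A,A]]_{\Sm}=0$.

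Let $\theta$ be the congruence with normalization $K$, let $R=A(\theta)$, and identify $K$ with $\Ker(p_1)$, so that $p_2$ restricts to the inclusion of $K$ in $A$. By Lemma~\ref{lem:tau}(a), for every normal subobject $L$ of $A$,
\begin{equation}\label{eq:closure}
  [K,L]_{\Sm}\;=\;K\wedge\bigl(\text{the normal closure of }\delta(L)\text{ in }R\bigr).
\end{equation}
In particular, the normal closure $N$ of $D=\delta(A)$ satisfies $N\wedge K=Z$. The subobject $Z$ is central in $R$ as well, because $p_1$ and $p_2$ both send $[Z,R]$ to $0$. It is an abelian object, and we write it additively. Below, morphisms between finite limits are described on generalized elements.

(a) The restriction $N\to A$ of $p_1$ is split by $\delta$ and has kernel $Z$. By the Split Short Five Lemma, the cooperator $Z\times D\to N$ is an isomorphism. As $Z$ is abelian, it follows that $[N,N]_{\Hig}=\delta([A,A])$. By hypothesis this subobject is normal in $R$. It lies in $D$, so it meets $K$ trivially, and \eqref{eq:closure} gives the result.

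(b) Let $P=K+A+A$, and denote its three summands by $K_0$, $A_1$, $A_2$. Define $\phi=\langle\phi_0,\phi_1,\phi_2\rangle\colon P\to A^3$ as follows. Each $\phi_j$ is the inclusion on $K_0$. The morphism $\phi_0$ is the identity on both $A_1$ and $A_2$. For $j=1,2$, the morphism $\phi_j$ is the identity on $A_j$ and zero on the other copy of $A$. The subobject
\[
  T=\{(z+z',z,z')\mid z,z'\in Z\}
\]
of $A^3$ is central, hence normal.

On $K_0\diamond A_1$ the morphisms $\phi_0$ and $\phi_1$ agree and take values in $Z$, while $\phi_2$ vanishes. So $K_0\diamond A_1$ lies in the normal subobject $\phi^{-1}(T)$, and therefore so does the Huq commutator $[K_0,A_1]$. The same is true of $[K_0,A_2]$. By distributivity, $\phi^{-1}(T)$ contains $[K_0,A_1\vee A_2]=K\diamond(A+A)$, and in particular it contains $K\diamond A\diamond A$. But $\phi_1$ and $\phi_2$ vanish on $K\diamond A\diamond A$, so by the definition of $T$ the morphism $\phi_0$ vanishes there too. This means that $[K,A,A]_{\Hig}=0$, and \eqref{eq:smith-higgins} gives the result.

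(c) We construct a split extension of $A\times A$ with kernel $K$ which restricts to $p_1\colon R\to A$ on each of the two factors. Let $u\colon R\to Q=R/N$ be the quotient. Since $N\vee K=R$, the restriction of $u$ to $K$ is an extension with kernel $Z$. Put
\begin{align*}
  X&=\{(r,k,r')\in R\times K\times R\mid u(r)=u(k)=u(r')\},\\
  S&=\{(z,z+z',z')\mid z,z'\in Z\}.
\end{align*}
Then $S$ is central, hence normal, in $X$. Let $E=X/S$. The morphism $(r,k,r')\mapsto(p_1r,p_1r')$ induces a morphism $E\to A\times A$, which is split by $(a,b)\mapsto(\delta a,0,\delta b)$. Its kernel $(K\times_QK\times_QK)/S$ is an extension of $Q$ by $Z^3/S$, and $Z^3/S\cong Z$ through $(z_1,z_2,z_3)\mapsto z_1-z_2+z_3$. By the Short Five Lemma, $k\mapsto(k,k,k)$ identifies $K$ with this kernel.

The projection $R\times_QK\to R$ is an extension with kernel $0\times Z$. The two morphisms $R\times_QK\to X$ given by
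\[
  (r,k)\mapsto(r,k,k)\qquad\text{and}\qquad(r,k)\mapsto(k,k,r)
\]
send $0\times Z$ into $S$, so they induce $j_1,j_2\colon R\to E$. Evaluating on $(k,k)$ and on $(\delta a,0)$, one sees that $j_1$ and $j_2$ are morphisms of split extensions with kernel $K$. They lie over $\langle1,0\rangle$ and $\langle0,1\rangle\colon A\to A\times A$, respectively.

Choose a morphism to a faithful split extension $F\to G$, with components $m\colon E\to F$ and $g\colon A\times A\to G$. By faithfulness, $g\langle1,0\rangle=g\langle0,1\rangle$. This morphism $A\to G$ therefore cooperates with itself, so it vanishes on $[A,A]$. Consequently the normal subobject $\Ker(mj_1)$ of $R$ contains $\delta([A,A])$. It meets $K$ trivially, since $mj_1$ is the identity on $K$. Once more \eqref{eq:closure} gives the result.
\end{proof}

\begin{example}
An \emph{$m$-Lie algebra} \cite{Filippov} is a vector space with an alternating $m$-linear bracket for which all the maps $\{a_1,\dots,a_{m-1},-\}$ are derivations. For an ideal $N$, the subalgebra $[N,N]_{\Hig}$ is spanned by the brackets of elements of $N$, and the derivation rule shows that it is an ideal. Thus Theorem~\ref{thm:sufficient}(a) applies.

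For $m\geq3$ this variety fails (SH), so it is not algebraically coherent. Indeed, take the algebra with basis $e_1,\dots,e_m,z$ whose only non-zero basic bracket is $\{e_1,\dots,e_m\}=z$. The ideals $\langle e_1,z\rangle$ and $\langle e_2,z\rangle$ cooperate, while their Smith commutator is $\langle z\rangle$.
\end{example}

For algebras with a single bilinear product, by contrast, the theorem of \cite{GGV} has a converse.

\begin{corollary}
A variety of non-associative algebras over an infinite field satisfies the conditions of Theorem~\ref{thm:single} if and only if it is algebraically coherent.
\end{corollary}

\begin{proof}
Sufficiency follows from Theorem~\ref{thm:sufficient}(b). For necessity, consider the eight monomials obtained by multiplying a variable $k$, on either side, first by one of the variables $a$, $b$ and then by the other. By \cite{GMVdL}, the variety is algebraically coherent if it satisfies identities expressing $k(ab)$ and $(ab)k$ as linear combinations of these monomials.

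Let $F$ be the free algebra of the variety on $k,a,b$. It is graded by multidegree, as the field is infinite. Let $K$ be the ideal generated by $k$. By \eqref{eq:G}, both $k(ab)$ and $(ab)k$ lie in $\gamma^2(K)$. Since $\gamma(I)=IF+FI$ for every ideal $I$, the ideal $\gamma^2(K)$ is spanned by the elements obtained from a monomial containing $k$ by two successive multiplications by monomials. Those of multidegree $(1,1,1)$ are exactly the eight monomials above, and the required identities follow.
\end{proof}

\section{The solvable case and outer commutator words}

The \emph{outer commutator words} are generated from a symbol $x$ by the rule that $[u,v]$ is a word whenever $u$ and $v$ are. We identify them with finite rooted binary trees, whose leaves are the occurrences of $x$. Each word $w$ defines a radical, by
\[
  x(A)=\nabla_A,\qquad [u,v](A)=[u(A),v(A)],
\]
and hence a Birkhoff subcategory $\X_w$. If the tree has depth $d$, then $\nabla_A^{(d)}\leq w(A)$, so the objects of $\X_w$ are solvable. The complete binary tree of depth $n$ defines $\Sol_n(\C)$. We call $w$ a \emph{nilpotent word} if every inner vertex has a leaf among its children. By (C1), a nilpotent word with $n+1$ leaves defines $\Nil_n(\C)$.

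\begin{theorem}\label{thm:words}
Let $\C$ be an exact Mal'tsev category with coequalizers or a congruence modular variety, and let $w$ be an outer commutator word. An extension $f\colon A\to B$ with kernel pair $\theta$ is $\X_w$-central if and only if $\partial w(\theta)=\Delta$. This congruence is computed recursively by $\partial x(\theta)=\theta$ and
\begin{equation}\label{eq:words}
  \partial[u,v](\theta)\;=\;[\partial u(\theta),v(A)]\vee[u(A),\partial v(\theta)]\vee[u(A),v(A),\theta].
\end{equation}
In particular, $f$ is $\Sol_n(\C)$-central if and only if $\theta_n=\Delta$, where
\[
  \theta_0=\theta,\qquad \theta_{m+1}=[\theta_m,\nabla_A^{(m)}]\vee[\nabla_A^{(m)},\nabla_A^{(m)},\theta].
\]
\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{prop:criterion}. The recursion is Lemma~\ref{lem:leibniz}(c), applied to the liftings $u(A(\theta))$ and $v(A(\theta))$ of $u(A)$ and $v(A)$.
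\end{proof}

For groups, the rule \eqref{eq:words} without its last term belongs to the theory of marginal subgroups \cite{TS,Hekster}; see \cite{EG} for the solvable case. Algebraic coherence is enough to recover this form of the rule.

\begin{corollary}\label{cor:coherent}
In an algebraically coherent semi-abelian category, the ternary commutator may be omitted from \eqref{eq:words}. Thus an extension $f\colon A\to B$ with kernel $K$ is $\X_w$-central if and only if every iterated Huq commutator of shape $w$, with $K$ at one leaf and $A$ at all the others, is zero. In particular, $f$ is $\Sol_n(\C)$-central if and only if
\[
  [\dots[[K,A],A^{(1)}],\dots,A^{(n-1)}]\;=\;0,
\]
where $A^{(m)}$ is the $m$-th term of the derived series of $A$.
\end{corollary}

\begin{proof}
Let $\alpha,\beta\in\Con(A)$ have normalizations $L,M$. Let $L',M'$ be the normalizations of $\delta_*\alpha,\delta_*\beta$ in $A(\theta)$, and let $L_0,M_0$ be their meets with $\Ker(p_1)$. The morphism $L'\to L$ induced by $p_1$ is split by $\delta$ and has kernel $L_0$, so $L'=\delta(L)\vee L_0$. Likewise $M'=\delta(M)\vee M_0$. By the distributivity of the Huq commutator,
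\[
  [L',M']=[\delta(L),\delta(M)]\vee[L_0,M']\vee[L',M_0].
\]
The subobjects $\delta(L)$ and $\delta(M)$ cooperate modulo the normal closure of $\delta([L,M])$, which therefore contains the first term. Using (SH) to return to congruences, we get
\[
  [\delta_*\alpha,\delta_*\beta]\;\leq\;\delta_*[\alpha,\beta]\vee[\delta_*\alpha\wedge\kappa,\delta_*\beta]\vee[\delta_*\alpha,\delta_*\beta\wedge\kappa].
\]
Intersect with $\kappa$, use the modular law and apply $p_{2*}$. By Lemma~\ref{lem:tau}(a) the result is
\[
  [\alpha,\beta,\theta]\;\leq\;[[\alpha,\beta],\theta]\vee[[\alpha,\theta],\beta]\vee[\alpha,[\beta,\theta]],
\]
and the first term on the right is redundant by the Three Subobjects Lemma. Now take $\alpha=u(A)$ and $\beta=v(A)$. By Lemma~\ref{lem:leibniz}(a) we have $[\alpha,\theta]\leq\partial u(\theta)$ and $[\beta,\theta]\leq\partial v(\theta)$. So the last term of \eqref{eq:words} lies below the join of the other two. The remaining assertions follow by induction, using (C2) and (SH).
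\end{proof}

Finally we show that, without an assumption on $\C$, a characterization like that of Theorem~\ref{thm:main} exists only in the nilpotent case.

\begin{theorem}\label{thm:dichotomy}
For an outer commutator word $w$, the following are equivalent:
\begin{itemize}
\item[(i)] $w$ is a nilpotent word;
\item[(ii)] in every semi-abelian variety, whether an extension $f\colon A\to B$ is $\X_w$-central depends only on the lattice $\Con(A)$, its binary commutator and the element $\Eq(f)$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} shows that (i) implies (ii); for $w=x$, centrality just means $\Eq(f)=\Delta$.

Suppose that $w$ is not a nilpotent word. Write $|v|$ for the number of leaves of the subtree at a vertex $v$, and $o$ for the root. There is a vertex $c$ whose left and right children $a$ and $b$ satisfy $|a|,|b|\geq2$.

Consider the vector space over $\mathbb F_2$ with a basis consisting of a vector $e_v$ for each vertex $v$, and one more vector $k$. As unary operations take the projections onto the basis vectors. Define a product whose non-zero values on basis vectors are
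\[
  e_{v'}e_{v''}=e_v,\qquad e_ak=ke_b=e_c,
\]
where $v$ is any inner vertex and $v'$, $v''$ are its left and right children. We obtain linear algebras $A_0$ and $A_1$ by adding a trilinear operation $t$. In $A_0$ it is zero. In $A_1$ its only non-zero value on basis vectors is $t(e_a,e_b,k)=e_c$.

Because of the projections, every ideal is spanned by basis vectors. Any two of the vectors $e_a$, $e_b$, $k$ have product $e_c$, in a suitable order. It follows from this and from Section~\ref{ssec:linear} that $A_0$ and $A_1$ have the same ideals and the same Smith commutator. Let $K$ be the ideal spanned by $k$, by $e_c$, and by the $e_v$ with $v$ an ancestor of $c$, and let $\theta$ be the corresponding congruence. Note that $KK=0$. We show that $A_0\to A_0/K$ is $\X_w$-central and that $A_1\to A_1/K$ is not.

The algebra $R_j=A_j(\theta)$ has a basis consisting of the vectors $\hat e=(e,e)$, for $e$ a basis vector of $A_j$, and $\check e=(0,e)$, for $e$ a basis vector in $K$. The latter span $\Ker(p_1)$. By Proposition~\ref{prop:criterion} and \eqref{eq:tau-zero}, centrality means that the ideal $w(R_j)$ meets $\Ker(p_1)$ trivially.

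In $R_0$, give $\hat k$ and $\check k$ weight $1$, give $\hat e_v$ weight $|v|$, and give $\check e_v$ weight $|v|-1$. All weights are positive. A non-zero product of two basis vectors is a basis vector whose weight is at least the sum of their weights; for the products $\hat e_a\check k=\check k\hat e_b=\check e_c$ this uses $|a|,|b|\geq2$. So the span $F_i$ of the basis vectors of weight at least $i$ is an ideal, with $F_1=R_0$ and $[F_i,F_l]_{\Sm}\leq F_{i+l}$. Hence $w(R_0)\leq F_{|o|}=\langle\hat e_o\rangle$, which meets $\Ker(p_1)$ trivially.

In $R_1$, write $w_v$ for the subword at $v$. By induction, $\hat e_v\in w_v(R_1)$ for all $v$. Therefore
\[
  \check e_c=t(\hat e_a,\hat e_b,\check k)\in[w_a(R_1),w_b(R_1)]_{\Sm}=w_c(R_1).
\]
Now go from $c$ to the root, multiplying at each step by $\hat e_s$, where $s$ is the sibling of the current vertex. This gives $\check e_o\in w(R_1)$, a non-zero element of $\Ker(p_1)$. Thus (ii) fails.
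\end{proof}

\end{document}
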